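\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\calA}{{\mathcal A}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\Tr}{{\rm Tr}\,}

\title{Large deviations for quantum spin systems on long cylinders,\\
in any dimension and at any temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a full large deviation principle, with a concave Ruelle-Lanford function, for every
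translation invariant finite range observable of a quantum spin system in any dimension. The states
include the finite volume Gibbs states of all finite range interactions at all temperatures. The
thermodynamic limit is taken along cylinders or tori whose sides grow one after the other. On tori of
arbitrary shape we obtain the upper bound, with the same rate function. This carries the
one-dimensional theorem of Ogata and Rey-Bellet \cite{ORB} to higher dimensions, where the
imaginary-time estimates behind it are false. The new ingredient is an inequality between a torus and
its coverings. For two-dimensional cylinders our condition on the aspect ratio is necessary as well as
sufficient.
\end{abstract}

\section{Introduction}

When an extensive observable $K_\Lambda$ of a quantum spin system is measured in a large box
$\Lambda$, the probability of finding an atypical value $x$ of $K_\Lambda/|\Lambda|$ should behave
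like $e^{|\Lambda|s(x)}$, with $s$ an entropy function. For classical Gibbs measures this is a
theorem in all dimensions and at all temperatures \cite{La,LPS}.

Quantum results are far less complete. On a chain, the large deviation principle for finite range
observables was proved by Ogata \cite{Og} for KMS states and finitely correlated states, after upper
bounds in \cite{LRB,HMO}. Ogata and Rey-Bellet \cite{ORB} extended it to all asymptotically decoupled
states. In dimension $d\ge2$, the results of \cite{ORB} require that the observable be classical or
commute with the Hamiltonian. Those of \cite{NR,DMNS} concern one-site observables in perturbative
regimes, and \cite{LRB} gives bounds at high temperature.

The one-dimensional proofs rest on an estimate of Araki \cite{Ar}, by which cutting a chain changes
$e^{\alpha K_\Lambda}$ by a bounded factor (see \cite{PP,SA} for interactions of infinite range).
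Bouch \cite{Bo} showed that the underlying analyticity in imaginary time fails in $d=2$. Using his
construction, Pettinari \cite{Pe} and Wesle \cite{We} have recently shown that boundary effects can
change the probability of a rare event by a factor exponential in the \emph{volume}. So in $d\ge2$ one
cannot in general decompose the system into independent cubes.

In this paper we prove a large deviation principle in any dimension without such a decomposition. The
boxes are periodic in the directions $2,\dots,d$, and free or periodic in direction $1$. Their sides
$L_1,\dots,L_d$ satisfy
\begin{equation}\label{thin}
\frac{\log L_i}{L_{i+1}\cdots L_d}\longrightarrow\infty\,,\qquad i=1,\dots,d\,,
\end{equation}
which for $i=d$ means $L_d\to\infty$. These are van Hove sequences. They are a quantitative form of
the limit used in transfer matrix computations, where the length of a cylinder goes to infinity before
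its circumference. Theorem \ref{main} gives the large deviation principle along every such sequence.
The observable is an arbitrary translation invariant one of finite range. The state may be a product
state, a classical Gibbs state, the Gibbs state in the box of any finite range interaction at any
temperature, or any of these after a finite time evolution. No commutativity, smallness or absence of
phase transitions is assumed. The rate function depends neither on the sequence nor on the order of
the axes, and it also gives the upper bound on tori of any shape. We know of no earlier large deviation
principle in $d\ge2$ covering all such observables, even in a non-tracial product state.

For a fixed cross-section a cylinder is a chain, but the constants of the one-dimensional theory
diverge with the cross-section. The problem is to show that the rate functions of wider and wider
cylinders converge. With free lateral boundaries they need not. We show that, up to a surface term,
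the moment generating function per site of a torus is at most that of its long coverings. Stretching
the sides of a small torus one at a time, we then compare it with any box of the shape \eqref{thin}.
This replaces subadditivity. For nonnegative transfer matrices, comparisons between tori and cylinders
are familiar in symbolic dynamics \cite{FP,HLL}. Our transfer operators are infinite-dimensional and
have no positivity, and we control them through their singular values.

The restrictions are not artifacts of the method. For two-dimensional cylinders with free ends, the
theorem holds for all observables if and only if $\log L_1/L_2\to\infty$, and periodicity in the short
direction cannot be dropped. One natural case is not settled here: on tori with comparable sides, such
as periodic cubes, we prove the upper bound but not the lower bound.

The plan is as follows. Section 2 recalls Ruelle-Lanford functions and gives a lower bound for sums of
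independent variables. Section 3 describes the boxes, observables and states. Section 4 contains
(a) a quantitative form of Araki's estimate, (b) the covering inequality, (c) the large deviation
theorem, and (d) the example showing that its hypotheses are needed.

\section{Ruelle-Lanford functions}

Let $\mu_n$ be probability measures supported in a fixed compact subset of $\bR$, and let
$v_n\to\infty$. For a Borel set $B$ let $\overline m(B)$ and $\underline m(B)$ be the upper and lower
limits of $v_n^{-1}\log\mu_n(B)$. With $B_\varepsilon(x)=(x-\varepsilon,x+\varepsilon)$, put
$$
\overline s(x)=\inf_{\varepsilon>0}\overline m(B_\varepsilon(x))\,,\qquad
\underline s(x)=\inf_{\varepsilon>0}\underline m(B_\varepsilon(x))\,.
$$
When these agree for all $x$, their common value $s$ is the \emph{Ruelle-Lanford function} of
$(\mu_n,v_n)$. The following facts are standard, see \cite{LPS} or \cite[Sections 4.1 and 4.3]{DZ}.

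\begin{proposition}\label{RL}
For $C$ closed and $O$ open,
\begin{equation}\label{bounds}
\overline m(C)\le\sup_{x\in C}\overline s(x)\,,\qquad \underline m(O)\ge\sup_{x\in O}\underline s(x)\,.
\end{equation}
In particular, if $s$ exists then $\mu_n$ satisfies the large deviation principle (LDP) on the scale
$v_n$ with rate function $-s$. If $\mu_n$ satisfies an LDP on this scale, then
$v_n^{-1}\log\int e^{\alpha v_ny}d\mu_n(y)$ converges for every $\alpha\in\bR$.
\end{proposition}

We shall need Cram\'er's lower bound for triangular arrays, in a form that asks for no
differentiability of the limit.

\begin{lemma}\label{cramer}
Let $\nu_n$ be the law of $v_n^{-1}\sum_{j=1}^{k_n}Y_{n,j}$, where $k_n\to\infty$ and, for each $n$,
the $Y_{n,j}$ are independent with $|Y_{n,j}|\le Cv_n/k_n$. Put
$\varphi_n(\alpha)=v_n^{-1}\log\int e^{\alpha v_ny}d\nu_n(y)$, and suppose that
$\liminf_n\varphi_n(\alpha)\ge f(\alpha)$ for all $\alpha\in\bR$. Then for all $x$ and $\varepsilon>0$
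$$
\liminf_{n\to\infty}v_n^{-1}\log\nu_n(B_\varepsilon(x))\ \ge\ \inf_\alpha\,(f(\alpha)-\alpha x)\,.
$$
\end{lemma}

\begin{proof}
Call the right side $s$. We may assume $s>-\infty$, and we choose $b>0$ with $s+\varepsilon b/2>0$.
The $\varphi_n$ are smooth, convex and $C$-Lipschitz. The convex function
$\varphi_n(\alpha)-\alpha x+\varepsilon|\alpha|/2$ vanishes at $0$ and, for large $n$, is positive at
$\pm b$. It therefore attains its minimum at some $\alpha_n\in(-b,b)$, and $x_n=\varphi_n'(\alpha_n)$
satisfies
$$
|x_n-x|\le\varepsilon/2\,,\qquad \alpha_nx_n\le\alpha_nx\,.
$$
Tilting by $e^{\alpha_nv_ny}$ preserves independence, so the tilted law has mean $x_n$ and variance at
most $C^2/k_n$. For $0<\eta<\varepsilon/2$ and large $n$ it gives mass at least $1/2$ to
$B_\eta(x_n)\subset B_\varepsilon(x)$. Hence
$$
\nu_n(B_\varepsilon(x))\ge\tfrac12\exp\big(v_n(\varphi_n(\alpha_n)-\alpha_nx-b\eta)\big)\,.
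$$
The $\alpha_n$ are bounded and the $\varphi_n$ are equicontinuous, so
$\liminf_n(\varphi_n(\alpha_n)-\alpha_nx)\ge s$. Now let $\eta\to0$.
\end{proof}

\section{Quantum lattice systems}

\subsection{Boxes, interactions and states}

\noindent{\bf Algebras:} Each site of $\bZ^d$ carries a copy of a finite-dimensional $C^*$-algebra
$\calA$. We write $\calO_X$ for the algebra of a finite set $X$ and $\calO$ for the quasi-local
algebra \cite{BR}.

\medskip\noindent{\bf Boxes:} A \emph{box} $\Lambda$ is a translate of $\prod_{i=1}^d\{0,\dots,L_i-1\}$
together with a boundary condition, \emph{free} or \emph{periodic}, in each direction. A \emph{torus}
is a box that is periodic in all directions. A sequence of boxes is \emph{thin} if its sides satisfy
\eqref{thin}. Given a direction $i$, a \emph{layer} is a subset of $\Lambda$ of the form
$\{x_i={\rm const}\}$, and a \emph{slab} is a union of consecutive layers. We regard a slab as a box
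which is free in direction $i$ and has the boundary conditions of $\Lambda$ in the other directions.

\medskip\noindent{\bf Interactions:} An \emph{interaction} is a translation invariant family
$\Psi=\{\psi_X\}$ with $\psi_X\in\calO_X$. All interactions in this paper have finite range: for some
integer $R\ge1$, $\psi_X=0$ if $X$ has diameter larger than $R$ in the maximum norm. We do not require
$\psi_X=\psi_X^*$ unless we say that $\Psi$ is self-adjoint.

The \emph{anchor} of $X$ is the coordinatewise minimum of its points. Let $\Lambda$ be a box with sides
larger than $R$. The \emph{Hamiltonian} of $\Psi$ in $\Lambda$ is the sum of the $\psi_X$ over all $X$
which are anchored in $\Lambda$ and do not protrude from $\Lambda$ in a free direction. Coordinates in
periodic directions are read modulo $L_i$, which is injective on each $X$.

Fix a translation invariant way of writing each $\psi_X$ as a finite sum of \emph{terms}
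$c_\gamma b_\gamma$, where $c_\gamma>0$ and $b_\gamma$ is a tensor product over $X$ of one-site
operators of norm one. We call $c_\gamma$ the \emph{weight} of the term, and give the term the anchor of
$X$. The letter $J$ denotes a bound on the total weight of the terms anchored at one site.

\medskip\noindent{\bf Words:} A \emph{word} $G$ is a list of $p\ge1$ interactions. If
$A^1_\Lambda,\dots,A^p_\Lambda$ are their Hamiltonians, we put
$$
G_\Lambda=e^{A^p_\Lambda}\cdots e^{A^1_\Lambda}\,.
$$
We take $R$ and $J$ common to the $p$ interactions, so that $\|G_\Lambda^{\pm1}\|\le e^{pJ|\Lambda|}$.

\medskip\noindent{\bf States:} Let $\sigma$ be a translation invariant state on $\calO$ and $G$ a word.
We define
\begin{equation}\label{states}
Z_\Lambda(G)=\sigma(G_\Lambda^*G_\Lambda)\,,\qquad
F_\Lambda(G)=\frac{\log Z_\Lambda(G)}{|\Lambda|}\,,\qquad
\omega_\Lambda(A)=\frac{\sigma(G_\Lambda^*AG_\Lambda)}{Z_\Lambda(G)}\,.
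\end{equation}
Then $\omega_\Lambda$ is a state on $\calO_\Lambda$, and $|F_\Lambda(G)|\le2pJ$.

\medskip\noindent{\bf Large deviations:} Let $K_\Lambda$ be the Hamiltonian of a self-adjoint
interaction $\Psi$. For a sequence of boxes $\Lambda(n)$ we study, on the scale $v_n=|\Lambda(n)|$,
the measures
\begin{equation}\label{mu}
\mu_n(B)=\omega_{\Lambda(n)}\Big({\bf I}_B\big(|\Lambda(n)|^{-1}K_{\Lambda(n)}\big)\Big)\,,
\end{equation}
where ${\bf I}_B$ denotes the spectral projection on the Borel set $B$.

\subsection{Asymptotically factorizing states}

\begin{definition}\label{AF}
A translation invariant state $\sigma$ is \emph{asymptotically factorizing} if there is a function
$\delta$ with $\lim_{m\to\infty}\delta(m)=0$ and the following property. Whenever a box $\Lambda$ is
cut into parallel slabs $\Lambda_1,\dots,\Lambda_k$ all of whose sides are at least $m$, the state
$\sigma'=\bigotimes_j\sigma|_{\calO_{\Lambda_j}}$ satisfies
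$$
e^{-\delta(m)|\Lambda|}\sigma'(A)\le\sigma(A)\le e^{\delta(m)|\Lambda|}\sigma'(A)
\qquad\text{for all }0\le A\in\calO_\Lambda\,.
$$
\end{definition}

This is a variant of the asymptotic decoupling of \cite{ORB}. Here there are no corridors between the
blocks, and $A$ need not be a product. In $d=1$ the theorem of \cite{ORB} does not need these changes.
In $d=2$ asymptotic decoupling alone is insufficient, see Remark \ref{corridor}.

The condition is imposed on $\sigma$ only, and not on the states $\omega_\Lambda$. These include the
following.

\medskip\noindent{\bf (a) Product states.} Take $G=1$ and $\sigma$ a product state, pure or mixed. Then
$\delta=0$.

\medskip\noindent{\bf (b) Classical Gibbs states.} Take $G=1$ and $\sigma$ a translation invariant
Gibbs measure of an absolutely summable classical interaction, viewed as a state with diagonal density
matrices. By the DLR equations, the logarithm of the density of $\sigma$ with respect to $\sigma'$ is
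bounded by a constant times the total surface energy of the slabs. The observable $K_\Lambda$ need not
be classical.

\medskip\noindent{\bf (c) Quantum Gibbs states at any temperature.} Take for $\sigma$ the tracial state
$\tr$ and $G_\Lambda=e^{-\beta H_\Lambda/2}$, where $\beta\in\bR$ and $H_\Lambda$ is the Hamiltonian of
a self-adjoint interaction. Then
$\omega_\Lambda(A)=\tr(Ae^{-\beta H_\Lambda})/\tr(e^{-\beta H_\Lambda})$.

\medskip\noindent{\bf (d) Evolved states.} In any of (a)--(c), multiply $G_\Lambda$ on the left by
unitaries $e^{-itH'_\Lambda}$. This evolves the state for a fixed time under one or several
Hamiltonians.

\medskip
In all four examples $F_\Lambda(G)$ is either zero or the usual finite volume pressure of $\beta H$. By
the existence of the pressure \cite{BR} they satisfy
\begin{equation}\label{norm}
\begin{gathered}
F_\Lambda(G)\ \text{ has a limit as the shortest side of $\Lambda$ tends to infinity,}\\
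\text{independent of the shape and of the boundary conditions.}
\end{gathered}
\end{equation}

\section{Quantum large deviation theorems}

In Sections \ref{prelim}--\ref{anyd}, $\sigma$ is an asymptotically factorizing state. We first prove
that $F_\Lambda(G)$ converges along thin cylinders for every word $G$, and then deduce the LDP.

\subsection{Preliminaries}\label{prelim}

A box is a chain whose sites are its layers. The next lemma is Araki's estimate \cite{Ar} for this
chain. We give the proof because we need it for words, and with an explicit dependence on the
cross-section.

Fix a direction $i$ and let $a=|\Lambda|/L_i$ be the number of sites in a layer. Given a word $G$, put
$\kappa=2pJR$.

\begin{lemma}\label{cut}
Let $\Lambda$ be cut in direction $i$ into slabs $\Lambda_1,\dots,\Lambda_k$ with sides larger than
$R$, and let $G_0=\bigotimes_jG_{\Lambda_j}$. Then
$$
\big\|(G_\Lambda G_0^{-1})^{\pm1}\big\|\le\exp\big(4k\,e^{\kappa a}\big)\,.
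$$
\end{lemma}

\begin{corollary}\label{length}
Let $m>R$.
\begin{enumerate}
\item[(i)] If all sides of the slabs in Lemma \ref{cut} are at least $m$, then
$$
\Big|\log Z_\Lambda(G)-\sum_j\log Z_{\Lambda_j}(G)\Big|\le8k\,e^{\kappa a}+\delta(m)|\Lambda|\,.
$$
\item[(ii)] Let $\Lambda$ and $\Lambda'$ differ only in their length and boundary condition in
direction $i$. Suppose that both lengths are at least $h^2$ for an integer $h\ge m$, and that the other
sides are at least $m$. Then
$$
|F_\Lambda(G)-F_{\Lambda'}(G)|\le\frac{16\,(e^{\kappa a}+pJ)}{h}+2\delta(m)\,.
$$
\end{enumerate}
\end{corollary}

\begin{proof}[Proof of Lemma \ref{cut}]
We pass from $G_\Lambda$ to $G_0$ by deleting the terms that cross the cuts, one cut at a time. There
are at most $k$ cuts, counting the one between $\Lambda_k$ and $\Lambda_1$ in the periodic case. It is
enough to prove the bound $\exp(4e^{\kappa a})$ for one such step.

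The products before and after the step, taken in either order, are $U(p)$ and $\tilde U(p)$, where
$U'=A(t)U$, $\tilde U'=\tilde A(t)\tilde U$ and $U(0)=\tilde U(0)=1$. For $q-1<t<q$, both $A(t)$ and
$\tilde A(t)$ are sums of some of the terms of $A^q_\Lambda$. The operator $U(t)\tilde U(t)^{-1}$ solves
$$
Y'=\calL(t)Y\,,\qquad \calL(t)Y=A(t)Y-Y\tilde A(t)\,,\qquad Y(0)=1\,.
$$

Arrange the layers on a circle. The \emph{window} of a term is the arc of $R+1$ layers starting at its
anchor. The windows of the deleted terms lie in an arc $I_0$ of at most $2R$ layers. Let $Y$ be
supported in an arc $I\supset I_0$ of at most $l$ layers. There are three kinds of contributions to
$\calL(t)Y$.
\begin{itemize}
\item A term whose window misses $I$ occurs in $A(t)$ if and only if it occurs in $\tilde A(t)$, and it
commutes with $Y$. It contributes nothing.
\item The terms whose windows lie in $I$ have total weight at most $Jal$. They contribute an operator
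supported in $I$, of norm at most $2Jal\|Y\|$.
\item The other terms have total weight at most $2JaR$. Each contributes an operator supported in an arc
of at most $l+R$ layers containing $I$. The norms add up to at most $4JaR\|Y\|$.
\end{itemize}
Let $w_N(l)$ be the supremum of $\|\calL(t_N)\cdots\calL(t_1)Y\|$ over all times and all such $Y$ of
norm one. Then $w_0(l)=1$ and
$$
w_N(l)\le2Jal\,w_{N-1}(l)+4JaR\,w_{N-1}(l+R)\,.
$$
The function $u(t,l)=\exp\big(2Jalt+2(e^{2JaRt}-1)\big)$ is entire in $t$, equals $1$ at $t=0$, and
satisfies $\partial_tu(t,l)=2Jal\,u(t,l)+4JaR\,u(t,l+R)$. By induction
$w_N(l)\le\partial_t^Nu(0,l)$. The Dyson series now gives
$$
\|U(p)\tilde U(p)^{-1}\|\le\sum_{N\ge0}\frac{p^N}{N!}\,w_N(2R)\le u(p,2R)
\le\exp(2\kappa a+2e^{\kappa a})\le\exp(4e^{\kappa a})\,.
$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{length}]
By Lemma \ref{cut}, $G_\Lambda^*G_\Lambda$ lies between $\exp(-8ke^{\kappa a})G_0^*G_0$ and
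$\exp(8ke^{\kappa a})G_0^*G_0$. Together with Definition \ref{AF} this gives (i).

For (ii), cut $\Lambda$ into $k=\lfloor L_i/h\rfloor$ slabs, all of thickness $h$ except the last, whose
thickness is in $[h,2h)$. The last slab occupies a fraction at most $2/h$ of $\Lambda$. By (i),
translation invariance and $|F|\le2pJ$,
$$
|F_\Lambda(G)-F_{\Lambda_1}(G)|\le8(e^{\kappa a}+pJ)/h+\delta(m)\,.
$$
The same holds for $\Lambda'$, with the same slab $\Lambda_1$.
\end{proof}

\subsection{Tori and their coverings}

Corollary \ref{length} is useful only in a direction that is exponentially longer than the
cross-section. The next inequality is one-sided, but its error does not grow with the cross-section. It
can therefore be applied in a short direction.

\begin{proposition}\label{cover}
Let $\Lambda$ be periodic in direction $i$, and let $\Lambda[N]$ be the box obtained by replacing $L_i$
with $NL_i$. Suppose that $\Lambda$ can be cut in direction $i$ into $k\ge3$ slabs all of whose sides are
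at least $m\ge R$. Then for every word $G$
$$
F_\Lambda(G)\le\limsup_{N\to\infty}F_{\Lambda[N]}(G)+\frac{8pJ}{k}+2\delta(m)\,.
$$
\end{proposition}

We use two classical facts on compact operators \cite[Chapters II and III]{GK}. Let $\lambda_u(T)$ be
the eigenvalues of $T$, counted with algebraic multiplicity, and let $\theta_u(T)$ be its singular
values in decreasing order. First, Lidskii's theorem states that $\Tr T=\sum_u\lambda_u(T)$ if $T$ is of
trace class. Second, the inequalities of Weyl and Horn give, for every $q>0$,
\begin{equation}\label{WH}
\sum_u|\lambda_u(T_1\cdots T_k)|^q\le\sum_u\prod_{j=1}^k\theta_u(T_j)^q\,.
\end{equation}

\begin{proof}[Proof of Proposition \ref{cover}]
Let $\Lambda_1,\dots,\Lambda_k$ be the slabs, with indices modulo $k$. Repeating them $N$ times cuts
$\Lambda[N]$ into $Nk$ slabs. Let $\sigma'_N$ be the product of the restrictions of $\sigma$ to these
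slabs, and put
$$
z_N=\sigma'_N\big(G_{\Lambda[N]}^*G_{\Lambda[N]}\big)\,,\qquad r=\limsup_{N\to\infty}z_N^{1/N}\,.
$$
The bound on $\|G^{-1}_{\Lambda[N]}\|$ gives $r\ge e^{-2pJ|\Lambda|}$. By Definition \ref{AF} it suffices
to show
\begin{equation}\label{goal}
z_1\le r\,e^{8pJ|\Lambda|/k}\,.
\end{equation}

\smallskip\noindent(a) \emph{The transfer operator.} We use a Poisson expansion of the kind familiar from
\cite{AN}. The operator $G_\Lambda^*G_\Lambda$ is a product of $2p$ exponentials. It is thus the
time-ordered exponential of a piecewise constant generator on $[0,2p]$. Let $S_j$ be the set of pairs
$(t,\gamma)$, where $\gamma$ is a term of the generator at time $t$ anchored in $\Lambda_j$. Give $S_j$
the measure $\rho_j=c_\gamma\,dt$, whose mass $M_j$ is at most $2pJ|\Lambda_j|$. On the disjoint union
$\Xi_j=\bigsqcup_{q\ge0}S_j^q$ consider the measure $\pi_j=\sum_q\rho_j^{\otimes q}/q!$, of mass
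$e^{M_j}$. Sorting the terms of the Dyson series by the slab of their anchor, we get
$$
G_\Lambda^*G_\Lambda=\int b(\xi_1,\dots,\xi_k)\,d\pi_1(\xi_1)\cdots d\pi_k(\xi_k)\,,
$$
where $b(\xi_1,\dots,\xi_k)$ is the time-ordered product of all the $b_\gamma$ listed in
$\xi_1,\dots,\xi_k$. Equal times occur only on a null set.

The slabs have thickness at least $R$. So if $\gamma$ is anchored in $\Lambda_j$, then $b_\gamma$ is the
tensor product of a contraction in $\calO_{\Lambda_j}$ and a contraction in $\calO_{\Lambda_{j+1}}$.
Therefore
$$
b(\xi_1,\dots,\xi_k)=\bigotimes_{j=1}^k b_j(\xi_{j-1},\xi_j)\,,
$$
where $b_j(\xi_{j-1},\xi_j)$ is the time-ordered product of the factors acting in $\Lambda_j$. Put
$t_j(\xi_{j-1},\xi_j)=\sigma(b_j(\xi_{j-1},\xi_j))$, and let $T_j:L^2(\pi_j)\to L^2(\pi_{j-1})$ be the
integral operator with this kernel. Since $|t_j|\le1$, it is a Hilbert-Schmidt operator, and
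\begin{equation}\label{HS}
\|T_j\|_2^2\le e^{M_{j-1}+M_j}\,,\qquad \prod_{j=1}^k\|T_j\|_2^2\le e^{4pJ|\Lambda|}\,.
\end{equation}
Hence $T=T_1\cdots T_k$ is of trace class, and
$$
z_1=\int\prod_{j=1}^kt_j(\xi_{j-1},\xi_j)\,d\pi_1\cdots d\pi_k=\Tr T\,.
$$
The state $\sigma$ and the interactions are translation invariant. The same expansion in $\Lambda[N]$
thus produces the same kernels, repeated $N$ times. Writing $\lambda_u=\lambda_u(T)$, we obtain
$$
z_N=\Tr T^N=\sum_u\lambda_u^N\qquad(N\ge1)\,.
$$

\smallskip\noindent(b) \emph{The spectral radius.} For small $\zeta\in\bC$,
$$
\sum_{N\ge1}z_N\zeta^N=\sum_u\frac{\zeta\lambda_u}{1-\zeta\lambda_u}\,.
$$
The right side is meromorphic in $\bC$, and its poles are exactly the points $1/\lambda_u$ with
$\lambda_u\ne0$. The left side has radius of convergence $1/r$. Hence $r=\max_u|\lambda_u|$.

\smallskip\noindent(c) \emph{The other eigenvalues.} Apply \eqref{WH} with $q=2/k$, then H\"older's
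inequality and \eqref{HS}:
$$
\sum_u|\lambda_u|^{2/k}\le\prod_{j=1}^k\Big(\sum_u\theta_u(T_j)^2\Big)^{1/k}\le e^{4pJ|\Lambda|/k}\,.
$$
Consequently $z_1\le\sum_u|\lambda_u|\le r^{1-2/k}e^{4pJ|\Lambda|/k}$. Since
$r^{-2/k}\le e^{4pJ|\Lambda|/k}$, this proves \eqref{goal}.
\end{proof}

We define the \emph{pressure} of a word as an upper limit over tori of all shapes:
\begin{equation}\label{P}
P(G)=\lim_{m\to\infty}\ \sup\{F_\Delta(G)\,;\ \Delta\text{ a torus with all sides at least }m\}\,.
\end{equation}

\begin{proposition}\label{pressure}
Let $G$ be a word and $\Lambda(n)$ a thin sequence of boxes, with any boundary conditions. Then
\begin{equation}\label{liminf}
\liminf_{n\to\infty}F_{\Lambda(n)}(G)\ge P(G)\,.
\end{equation}
If the boxes are periodic in the directions $2,\dots,d$, then $F_{\Lambda(n)}(G)\to P(G)$.
\end{proposition}

\begin{proof}
Fix an integer $m>\max\{R,2\}$ and a torus $\Delta$ with all sides at least $m^2$. Let $L_1,\dots,L_d$ be
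the sides of $\Lambda(n)$, with $n$ so large that they are at least $m^2$ as well. For $0\le i\le d$ let
$\Delta_i$ be the box which agrees with $\Delta$ in the directions $1,\dots,i$ and with $\Lambda(n)$ in
the directions $i+1,\dots,d$, as regards both sides and boundary conditions. Thus $\Delta_d=\Delta$ and
$\Delta_0=\Lambda(n)$.

Let $i\ge1$. The box $\Delta_i$ is periodic in direction $i$, so Proposition \ref{cover} with $k=m$ gives
$$
F_{\Delta_i}(G)\le\limsup_{N\to\infty}F_{\Delta_i[N]}(G)+8pJ/m+2\delta(m)\,.
$$
The boxes $\Delta_i[N]$ and $\Delta_{i-1}$ differ only in direction $i$. Their common cross-section is
$a\le|\Delta|L_{i+1}\cdots L_d$. For large $N$, Corollary \ref{length}(ii) applies to them with
$h=\lfloor\sqrt{L_i}\rfloor$. As $\Delta$ is fixed, \eqref{thin} implies $e^{\kappa a}/h\to0$ when
$n\to\infty$. Therefore
$$
F_{\Delta_i}(G)\le F_{\Delta_{i-1}}(G)+8pJ/m+4\delta(m)+o(1)\,.
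$$
Adding these $d$ inequalities we find
\begin{equation}\label{compare}
F_\Delta(G)\le\liminf_{n\to\infty}F_{\Lambda(n)}(G)+d\,\big(8pJ/m+4\delta(m)\big)\,.
\end{equation}
Take the supremum over $\Delta$ and let $m\to\infty$. This proves \eqref{liminf}.

If the $\Lambda(n)$ are tori, then $\limsup_nF_{\Lambda(n)}(G)\le P(G)$ by \eqref{P}. Changing the
boundary condition in direction $1$ changes $F_{\Lambda(n)}(G)$ by $o(1)$, again by Corollary
\ref{length}(ii). This proves the second statement.
\end{proof}

\subsection{Arbitrary dimension}\label{anyd}

For $\alpha\in\bR$ let $G^\alpha$ be the word with $G^\alpha_\Lambda=e^{\alpha K_\Lambda/2}G_\Lambda$, and
put
\begin{equation}\label{fs}
f(\alpha)=P(G^\alpha)-P(G)\,,\qquad s(x)=\inf_\alpha\,(f(\alpha)-\alpha x)\,.
\end{equation}
These definitions involve no sequence of boxes and no ordering of the axes.

\begin{theorem}\label{main}
Let $d\ge1$, let $\sigma$ be an asymptotically factorizing state, $G$ a word, and $\Psi$ a self-adjoint
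finite range interaction. Let $\mu_n$ be given by \eqref{states} and \eqref{mu}.
\begin{enumerate}
\item[(i)] Let $\Lambda(n)$ be a thin sequence of boxes, periodic in the directions $2,\dots,d$ and free
or periodic in direction $1$. Then $(\mu_n,|\Lambda(n)|)$ has the concave Ruelle-Lanford function $s$ of
\eqref{fs}. Thus $\mu_n$ satisfies the LDP with rate function $-s$. Moreover, for all $\alpha\in\bR$,
$$
f(\alpha)=\lim_{n\to\infty}\frac1{|\Lambda(n)|}\log\omega_{\Lambda(n)}\big(e^{\alpha K_{\Lambda(n)}}\big)\,.
$$
\end{enumerate}
Assume in addition \eqref{norm}, which holds in the examples (a)--(d).
\begin{enumerate}
\item[(ii)] Along every sequence of tori whose shortest side tends to infinity,
$\overline m(C)\le\sup_Cs$ for all closed sets $C$.
\item[(iii)] Along every thin sequence, with any boundary conditions, $\underline m(O)\ge\sup_Os$ for all
open sets $O$.
\end{enumerate}
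\end{theorem}

\begin{proof}
Write $\Lambda=\Lambda(n)$, $K=K_\Lambda$ and
$$
f_n(\alpha)=|\Lambda|^{-1}\log\omega_\Lambda(e^{\alpha K})=F_\Lambda(G^\alpha)-F_\Lambda(G)\,.
$$
In all three cases $F_\Lambda(G)\to P(G)$, by Proposition \ref{pressure} or by \eqref{norm}. We apply
Proposition \ref{pressure} and \eqref{P} to $G^\alpha$. This gives $f_n\to f$ in case (i),
$\limsup f_n\le f$ in case (ii), and $\liminf f_n\ge f$ in case (iii). By Proposition \ref{RL} it remains
to prove $\overline s\le s$ in cases (i) and (ii), and $\underline s\ge s$ in cases (i) and (iii).

\smallskip\noindent(a) \emph{Upper bound.} By Markov's inequality,
$\overline m(B_\varepsilon(x))\le f(\alpha)-\alpha x+|\alpha|\varepsilon$ for all $\alpha$. Hence
$\overline s(x)\le s(x)$.

\smallskip\noindent(b) \emph{Lower bound for independent slabs.} Let the sequence be thin. Put
$h=\lfloor\sqrt{L_1}\rfloor$, and cut $\Lambda$ in direction $1$ into $k=\lfloor L_1/h\rfloor$ slabs
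$\Lambda_j$ with thickness in $[h,2h)$. Then $k$ and all sides of the slabs tend to infinity, and
$|\Lambda_j|\le2|\Lambda|/k$. By \eqref{thin}, $ke^{\kappa a}=o(|\Lambda|)$ for every fixed $\kappa$. Let
$$
K_0=\sum_jK_{\Lambda_j}\,,\qquad G_0=\bigotimes_jG_{\Lambda_j}\,,\qquad V=G_0G_\Lambda^{-1}\,.
$$
Lemma \ref{cut}, applied to the word $G^{2\lambda}$, gives
\begin{equation}\label{V}
\big\|(e^{\lambda K_0}Ve^{-\lambda K})^{\pm1}\big\|\le e^{o(|\Lambda|)}\qquad\text{for each fixed }\lambda\in\bR\,.
\end{equation}
Let $\nu_n$ be the distribution of $K_0/|\Lambda|$ in the state $\bigotimes_j\omega_{\Lambda_j}$. In this
state the $K_{\Lambda_j}$ are independent, and they are bounded by a constant times $|\Lambda|/k$.
Corollary \ref{length}(i), applied to $G^\alpha$ and $G$, shows that
$$
\frac1{|\Lambda|}\log\int e^{\alpha|\Lambda|y}d\nu_n(y)
=\frac1{|\Lambda|}\sum_j\log\frac{Z_{\Lambda_j}(G^\alpha)}{Z_{\Lambda_j}(G)}=f_n(\alpha)+o(1)\,.
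$$
By Lemma \ref{cramer}, for all $x$ and $\varepsilon>0$,
\begin{equation}\label{nu}
\liminf_{n\to\infty}|\Lambda|^{-1}\log\nu_n(B_\varepsilon(x))\ge s(x)\,.
\end{equation}

\smallskip\noindent(c) \emph{From $K_0$ to $K$.} We adapt the estimate on overlaps of spectral projections
from \cite[Section 4.4]{ORB}. Fix $x$ with $s(x)>-\infty$. Let
$Q={\bf I}_{B_\varepsilon(x)}(K_0/|\Lambda|)$ and $\Pi={\bf I}_{B_{2\varepsilon}(x)}(K/|\Lambda|)$. Let
$\Pi_\pm$ be the spectral projections on $\pm(K/|\Lambda|-x)\ge2\varepsilon$, so that
$\Pi+\Pi_++\Pi_-=1$. For fixed $\lambda>0$, \eqref{V} gives
\begin{align*}
\|QV\Pi_\pm\|&\le\big\|Qe^{\pm\lambda(K_0-x|\Lambda|)}\big\|\ \big\|e^{\mp\lambda K_0}Ve^{\pm\lambda K}\big\|\
\big\|e^{\mp\lambda(K-x|\Lambda|)}\Pi_\pm\big\|\\
&\le e^{\lambda\varepsilon|\Lambda|}\,e^{o(|\Lambda|)}\,e^{-2\lambda\varepsilon|\Lambda|}\,.
\end{align*}
The seminorm $\|Y\|_\sigma=\sigma(Y^*Y)^{1/2}$ satisfies $\|AY\|_\sigma\le\|A\|\,\|Y\|_\sigma$. From
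$QG_0=QV(\Pi+\Pi_++\Pi_-)G_\Lambda$ we therefore obtain
\begin{equation}\label{overlap}
\|QG_0\|_\sigma\le e^{o(|\Lambda|)}\Big(\|\Pi G_\Lambda\|_\sigma+e^{-\lambda\varepsilon|\Lambda|}\|G_\Lambda\|_\sigma\Big)\,.
\end{equation}
With $\sigma'$ as in Definition \ref{AF}, we have
$\nu_n(B_\varepsilon(x))^{1/2}=\|QG_0\|_{\sigma'}/\|G_0\|_{\sigma'}$. By that definition and by \eqref{V}
with $\lambda=0$, this is at most $e^{o(|\Lambda|)}\|QG_0\|_\sigma/\|G_\Lambda\|_\sigma$. So
\eqref{overlap} yields
$$
\nu_n(B_\varepsilon(x))^{1/2}\le e^{o(|\Lambda|)}\Big(\mu_n(B_{2\varepsilon}(x))^{1/2}+e^{-\lambda\varepsilon|\Lambda|}\Big)\,.
$$
Together with \eqref{nu} this gives
$s(x)\le\max\{\underline m(B_{2\varepsilon}(x)),-2\lambda\varepsilon\}$. Letting $\lambda\to\infty$ and
then $\varepsilon\to0$, we conclude that $\underline s(x)\ge s(x)$.
\end{proof}

\begin{remark}
By a diagonal argument, the iterated limit $L_1\to\infty$, then $L_2\to\infty$, and so on, is covered by
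Theorem \ref{main}(i). Upper or lower limits may be taken at the intermediate steps.
\end{remark}

\begin{remark}
If $\sigma$ is a product state, as in examples (a) and (c), we may take $\delta=0$ and
$k=\lfloor L_i/R\rfloor$ in Proposition \ref{cover}. The proof of \eqref{compare} then gives
$$
P(G)=\sup_\Delta\Big(F_\Delta(G)-16\,pJR\sum_{i=1}^d\frac1{l_i}\Big)\,,
$$
where $\Delta$ runs over all tori with sides $l_1,\dots,l_d\ge3R$. Thus $\log Z_\Delta(G)$ never exceeds
$|\Delta|P(G)$ by more than a surface term.
\end{remark}

\subsection{Dimension 2: necessity of the hypotheses}

We show by an example that a free direction cannot be allowed unless it is as long as \eqref{thin}
demands. The mechanism, growth along a hierarchical tree, is due to Bouch \cite{Bo}. Growth started from
the boundary is used in \cite{Pe,We}, and our growth term is modelled on that of \cite{Pe}. We add a
signal which tests the parity of the length.

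Let $d=2$. Each site carries $\bC^4$, with basis vectors labelled $0,+,-,1$. Let $\sigma$ be the product
state in which every site is $0$, let $\Omega$ be the corresponding vector, and take $G=1$. At the site
$x$ put $D^u_x=|u\rangle\langle u|$ and $E^{uv}_x=|u\rangle\langle v|+|v\rangle\langle u|$.

Let $\Lambda$ be free in direction $i$, with layers $0,\dots,L-1$, and let $e$ be the unit vector in this
direction. The other side has length $W$ and either boundary condition. Define
\begin{equation}\label{K}
\begin{aligned}
K_\Lambda={}&\sum_{x_i=0}E^{0+}_x+\sum_{x_i=L-1}E^{+1}_x
+\sum_{x,\,x+e\in\Lambda}\big(D^+_xE^{0-}_{x+e}+D^-_xE^{0+}_{x+e}\big)\\
&+\sum_{x\sim y}D^1_x\big(E^{01}_y+E^{+1}_y+E^{-1}_y\big)+M\sum_xD^1_x\,,
\end{aligned}
\end{equation}
where $x\sim y$ runs over ordered pairs of neighbours, and $E^{-1}$ exchanges the letters $-$ and $1$.
The first sum equals $\sum_{x\in\Lambda}E^{0+}_x-\sum_{x,x+e\in\Lambda}E^{0+}_{x+e}$, and the second can
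be rewritten likewise. So $K_\Lambda$ is the Hamiltonian of a translation invariant nearest neighbour
interaction. On a torus these two sums disappear and $K_\Lambda\Omega=0$. Hence $f\equiv0$.

\begin{proposition}\label{example}
Let $c\ge1$ and $M=144c+420$. If $L,W\ge2$ and $\log L\le cW$, then
$$
\sigma(e^{K_\Lambda})\le e^{|\Lambda|}\quad\text{for $L$ even}\,,\qquad
\sigma(e^{K_\Lambda})\ge e^{3|\Lambda|}\quad\text{for $L$ odd}\,.
$$
\end{proposition}

\begin{proof}
(a) Let $L$ be even. Consider the configurations with no letter $1$, with $+$ only in even layers and with
$-$ only in odd layers. Their span contains $\Omega$ and is invariant under $K_\Lambda$. Only the first and
third sums in \eqref{K} act on it, and they consist of $|\Lambda|$ operators of norm one. This gives the
first bound.

\smallskip\noindent(b) We construct a forest. In a rooted tree let $N_x$ be the number of descendants of
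$x$, including $x$. We claim that a square of side $2^j-1$ has a spanning tree, rooted at the midpoint of
any given side, with $\sum_x\log N_x\le6\cdot4^j$. Take the middle row and the middle column, which
contain at most $2^{j+1}$ sites. Span the four remaining squares recursively, with roots next to this
cross, and attach them to it. The resulting sums $\Sigma_j$ satisfy
$\Sigma_j\le4\Sigma_{j-1}+2^{j+1}j\log4$. So $4^{-j}\Sigma_j\le\sum_{l\ge1}l\,2^{1-l}\log4<6$, as claimed.

Let $q$ be the power of $2$ with $q\le\min\{L,W\}<2q$. Then $\log L\le2cq$. Choose in $\Lambda$
$\lfloor W/q\rfloor$ disjoint bands, each made of $q$ adjacent lines parallel to $e$. The first line of a
band is its \emph{trunk}, rooted in the layer $L-1$. In the rest of the band place
$\lfloor L/(q-1)\rfloor$ disjoint squares of side $q-1$. Span them as above, with roots next to the trunk,
and attach them to it. The resulting forest $S$ has at least $|\Lambda|/4$ sites. There are at most
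$|\Lambda|/q$ trunk sites, each with $N_x\le L^2$, and at most $2|\Lambda|/q^2$ squares. Therefore
\begin{equation}\label{forest}
\sum_{x\in S}\log N_x\le(4c+12)|\Lambda|\,.
\end{equation}

\smallskip\noindent(c) Let $L$ be odd, and let $\eta$ be the configuration equal to $1$ on $S$ and $0$
elsewhere. All matrix elements of $K_\Lambda$ are nonnegative. We may thus bound
$\langle\eta,e^{K_\Lambda/3}\Omega\rangle$ from below by keeping only the following histories in the Dyson
series.

During the time interval $[0,1/6]$, the letters $+,-,+,\dots,+$ are written along each trunk in this order,
starting from layer $0$. The admissible times have volume $6^{-L}/L!$ per trunk, and
$(L!)^{\lfloor W/q\rfloor}\le e^{2c|\Lambda|}$.

During $[1/6,1/3]$, each root changes from $+$ to $1$, and each other site of $S$ changes to $1$ after its
parent. By the hook formula for trees (see \cite[Lemma 6.2]{Bo}), the admissible times have volume
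$6^{-|S|}/\prod_xN_x$.

There are at most $2|\Lambda|$ moves, each with matrix element $1$, and $6^2<e^4$. With \eqref{forest} we
get $\langle\eta,e^{K_\Lambda/3}\Omega\rangle\ge e^{-(6c+16)|\Lambda|}$. Also
$\langle\eta,e^{K_\Lambda/3}\eta\rangle\ge e^{M|\Lambda|/12}$. Hence
$$
\sigma(e^{K_\Lambda})\ge\langle\eta,e^{K_\Lambda/3}\Omega\rangle^2\,\langle\eta,e^{K_\Lambda/3}\eta\rangle
\ge e^{(M/12-12c-32)|\Lambda|}=e^{3|\Lambda|}\,.
$$
\end{proof}

\begin{corollary}\label{sharp}
Let $d=2$, and let $\Lambda(n)$ be boxes with $L_1,L_2\to\infty$ that are free in direction $1$.
\begin{enumerate}
\item[(i)] If they are periodic in direction $2$, then the conclusion of Theorem \ref{main}(i) holds for all
$\calA$, $\sigma$, $G$ and $\Psi$ if and only if $\log L_1/L_2\to\infty$.
\item[(ii)] If they are free in direction $2$, then this conclusion fails for some product state and some
nearest neighbour $\Psi$.
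\end{enumerate}
\end{corollary}

\begin{proof}
The condition in (i) is sufficient by Theorem \ref{main}. If it fails, Proposition \ref{example} applies
along a subsequence, with $i=1$ and some $c$. In (ii) it applies along a subsequence with $c=1$ and $i$ the
shorter direction. If $L$ is odd infinitely often along this subsequence, the second bound contradicts
$f\equiv0$. Otherwise replace $E^{+1}_x$ by $E^{-1}_x$ in the second sum of \eqref{K}, which exchanges the
roles of the two parities.
\end{proof}

If Proposition \ref{example} applies to infinitely many boxes of each parity, then by Proposition \ref{RL}
there is no LDP with any rate function.

\begin{remark}\label{corridor}
Theorem \ref{main}(i) fails on thin tori if $\sigma$ is only asymptotically decoupled in the sense of
\cite{ORB}. Take $i=2$ and add two classical bits $u_x,v_x$ at each site, where the $u_x$ are independent
fair bits and $v_x=u_{x+e}$. Regions at distance at least $2$ are independent, so the state is
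asymptotically decoupled. On a torus let $\chi_x$ be the indicator of $v_x\ne u_{x+e}$, with $x+e$ read
modulo $L$. It vanishes almost surely outside the layer $L-1$, and on that layer the $\chi_x$ are
independent fair bits. Replace the first two sums in \eqref{K} by
$\sum_x\chi_x(E^{0+}_{x+e}+E^{+1}_x)$, and let the other sums run over the torus. For even $L$, part (a)
of the proof gives $\sigma(e^{K_\Lambda})\le e^{2|\Lambda|}$. For odd $L$, part (c) applies on the event
that $\chi_x=1$ on the whole layer $L-1$, and gives $\sigma(e^{K_\Lambda})\ge2^{-W}e^{3|\Lambda|}$.
\end{remark}

\begin{remark}
In $d=2$ the only boxes not covered by Theorem \ref{main}(i) and Corollary \ref{sharp}, up to exchanging the
axes, are tori that are not thin. For these we have the upper bound of Theorem \ref{main}(ii). We do not
know whether the matching lower bound holds. One would have to rule out cancellations among the eigenvalues
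in $\Tr T=\sum_u\lambda_u$, and Proposition \ref{cover} gives no information on this.
\end{remark}

\end{document}
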